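\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V^*}

\begin{document}

\title[Push-forward bundles of bounded analytic functions]{The unitary classification and the Jordan decomposition for push-forward bundles of bounded analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bounded analytic function $f$ on the disc pushes the kernel line bundle of a weighted Bergman space forward to a bundle whose rank may be infinite and may jump. To decompose and classify these bundles is to do the same for the multiplication operators $M_f$. We solve the unitary problem for every $f\in H^\infty$. On the Bergman space, the von Neumann algebra of reducing projections of $M_f$ is generated by the trace operators of the distinguished varieties on which $f(z)=f(\zeta)$, and unitary equivalence is decided by a pair of permutation representations. On every other standard weighted Bergman space, this algebra is the group algebra of the M\"obius symmetries of $f$, and unitarily equivalent operators have symbols that differ by an automorphism. For similarity, we prove the Jordan decomposition and answer Kaplansky's second test problem for all symbols in the disc algebra, and more generally in $H^\infty\cap\mathrm{VMOA}$. As applications, we obtain a Bergman multiplication operator that generates a type III factor, and we show that a generic Blaschke product has the same commutant as the Bergman shift.
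\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A structure theory for objects with direct sums has to say how an object splits and when two objects are equivalent. Kaplansky \cite{Kap} proposed three problems to test such theories. The second asks whether the equivalence of $A\oplus A$ and $B\oplus B$ forces that of $A$ and $B$. Kadison and Singer \cite{KS} answered it for unitary equivalence of operators; for similarity see \cite{Az,MRTZ,Aou}. Hou and Jiang \cite{HJ} studied it for the Hermitian holomorphic bundles obtained by pushing the eigenvector bundle of a weighted shift forward under a function $f$. When $f$ is analytic on the \emph{closed} disc and the weights have polynomial growth, they showed that the push-forward is similar to a multiple of one indecomposable bundle.

The push-forward makes sense for every bounded analytic $f$, and we study it in this generality on the weighted Bergman spaces. Its fibres may then be infinite dimensional, and the boundary values of $f$ may cover the whole image. So neither Fredholm theory nor the curvature invariants of Cowen and Douglas \cite{CD} are available. What remains is the operator $M_f$. Its orthogonal decompositions are governed by the von Neumann algebra
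\[
\V(f)=\{M_f,M_f^*\}',
\]
and its other decompositions by the commutant $\{M_f\}'$.

These algebras have been studied one class of symbols at a time. For a finite Blaschke product $B$ on the Bergman space, Zhu \cite{Zhu} treated order two, and Hu, Sun, Xu and Yu \cite{HSXY} found a reducing subspace in every order greater than one. Douglas, Sun and Zheng \cite{DSZ} computed the dimension of $\V(B)$, and Douglas, Putinar and Wang \cite{DPW} proved that it is abelian. Guo and Huang treated covering maps \cite{GH2} and thin Blaschke products \cite{GH3}, and Huang \cite{Hu} treated covering maps on weighted spaces. The monograph \cite{GH4} gives an account of this work. On the side of similarity, Douglas \cite{Dou} asked whether $M_B$ is similar to a multiple of the Bergman shift. This was proved in \cite{JL,GH1} and extended in \cite{JZ,HJ}; see \cite{JY} for Cowen--Douglas operators. Other symbols are reduced to $B$ by the theorems of Thomson \cite{Th} and Cowen \cite{C78}, which need some $f-f(a)$ to have a finite Blaschke product as its inner factor. To our knowledge, neither $\V(f)$ nor the unitary equivalence class of $M_f$ had been determined for a general symbol.

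In this paper we determine both, with no hypothesis on $f$. Although $f$ is arbitrary, the answer is algebraic. Only the algebraic components of the curve $f(z)=f(\zeta)$ that leave the bidisc through the torus contribute to $\V(f)$. The same method gives the Jordan decomposition for all symbols continuous up to the boundary, with no assumption on their valence.

The method attaches to an intertwiner one holomorphic function on that curve, and shows that this function vanishes wherever a sheet escapes to the boundary. Studying an intertwiner on the fibres of $f$ goes back to \cite{Th,C78}. The operators $T_C$ below, and the fact that reducing operators have locally constant coefficients, appear for special symbols in \cite{DSZ,GH3}. The use of pairs $(u,v)$ with $g\circ u=f\circ v$ follows Stephenson \cite{St}.

Section 2 states the results and Section 3 proves them. Section 4 gives applications. We do not obtain a similarity classification for all bounded symbols. Theorems \ref{III} and \ref{generic} show that it cannot have the form of the finite case.

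\section{The statement of the results}

\subsection{Weighted Bergman spaces}

Fix $\alpha>-1$ and put $\omega(z)=(1-|z|^2)^\alpha$. Let $A^2_\alpha$ be the space of analytic functions in $L^2(\D,\omega\,dA)$. The Bergman space is $A^2_0$. The Hardy space $H^2$ embeds continuously and densely in $A^2_\alpha$, and $\{M_z\}'=\{M_h:h\in H^\infty\}$. If $f_n\to f$ boundedly and pointwise, then $M_{f_n}\to M_f$ and $M_{f_n}^*\to M_f^*$ strongly, by dominated convergence.

A \emph{symbol} is a nonconstant function in $H^\infty$. We write $\sim$ for similarity and $T^{(m)}$ for the direct sum of $m$ copies of $T$. For $\alpha\ge0$ and a Blaschke product $B$ of order $m$, it is known that $M_B\sim M_z^{(m)}$ \cite{JZ,HJ}. Approximating $h$ by its Fej\'er means, we get
\begin{equation}\label{dou}
M_{h\circ B}\sim M_h^{(m)}\qquad(h\in H^\infty,\ \alpha\ge0).
\end{equation}

For a symbol $f$, let $P$ denote the Poisson integral and put
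\[
\Phi_f=P[|f|^2]-|f|^2 .
\]
This is a strictly positive continuous function on $\D$. The symbol is in $\mathrm{VMOA}$ if $\Phi_f(z)\to0$ as $|z|\to1$. This holds for all symbols in the disc algebra.

\subsection{Push-forward bundles and their curves}

The \emph{push-forward bundle} $E_f$ is the family of subspaces $E_f(w)=\ker(M_f-w)^*$. The fibre $E_f(w)$ contains the reproducing kernels at the points of $f^{-1}(w)$, so the fibres span the space. Hence an invertible (unitary) operator carries $E_f$ fibrewise onto $E_g$ exactly when it intertwines $M_f^*$ and $M_g^*$. Equivalence of bundles is thus equivalence of operators, and likewise for direct sums. We call $E_f$ \emph{indecomposable} if $\{M_f\}'$ has no nontrivial idempotent. For two symbols put
\[
\I(f,g)=\{X:XM_f=M_gX\},\qquad \I^*(f,g)=\{X\in\I(f,g):X^*\in\I(g,f)\},
\]
so that $\V(f)=\I^*(f,f)$. Consider the curve
\[
Z(f,g)=\{(z,\zeta)\in\D^2:g(z)=f(\zeta)\}.
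\]
A \emph{component} means an irreducible component. The diagonal $\Delta$ is a component of $Z(f,f)$.

A value is \emph{regular} if it is not a critical value of any of the symbols under discussion. Points of $\D$ or of $Z(f,g)$ over regular values are also called regular. All but countably many points are regular. Near a regular point the curve is the graph of a univalent function $\zeta(z)$, with $\zeta'=g'(z)/f'(\zeta)$. So a regular point lies on exactly one component, and the regular points of a component form a dense, path connected subset of it.

\begin{definition}
A component $C$ is \emph{distinguished} if both coordinate projections $C\to\D$ are proper. Their degrees are denoted by $n_1(C)$ and $n_2(C)$.

For $\alpha=0$, the \emph{admissible} components are the distinguished ones, and
\[
T_Ca(z)=\sum_{\zeta:\,(z,\zeta)\in C}a(\zeta)\,\frac{g'(z)}{f'(\zeta)} .
\]
For $\alpha\ne0$, the admissible components are the graphs $\zeta=\varphi(z)$ with $\varphi\in\mathrm{Aut}(\D)$, and $T_Ca=(\varphi')^{1+\alpha/2}\,a\circ\varphi$, for a fixed branch of the power.
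\end{definition}

In both cases $T_C\in\I^*(f,g)$. For $\alpha\neq0$ it is a unitary intertwiner. For $\alpha=0$, the Cauchy--Schwarz inequality and a change of variables give $\|T_Ca\|^2\le n_1n_2\|a\|^2$, so the isolated singularities of $T_Ca$ are removable. The same change of variables shows that $T_C^*$ is the operator of the transposed component.

Distinguished components are the distinguished varieties of \cite{AM}, and they are algebraic \cite{R69}. Indeed, let $\sigma_1(z),\dots,\sigma_n(z)$ be the elementary symmetric functions of the $n=n_1(C)$ points over $z$. Then $\sigma_n$ is a finite Blaschke product, and $\sigma_j=\sigma_n\overline{\sigma_{n-j}}$ a.e.\ on $\T$, where $\sigma_0=1$. So every $\sigma_j$ is rational.

We shall compose components. Let $C_1\subset Z(g,g_1)$ and $C_2\subset Z(f,g)$ be proper over their first coordinates, and put
\[
C_1\circ C_2=\{(y,\zeta):(y,z)\in C_1,\ (z,\zeta)\in C_2\text{ for some }z\}.
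\]
By Remmert's theorem this is an analytic subset of $Z(f,g_1)$. It contains a neighbourhood in $Z(f,g_1)$ of each of its regular points, and hence the whole component through that point. If $C_1$ and $C_2$ are distinguished, so is that component.

Now let $D=\D_f\sqcup\D_g$ be two copies of the disc, and let $F=f\sqcup g:D\to\mathbb C$. Call two regular points $x,y\in D$ \emph{equivalent} if $(x,y)$ lies on a distinguished component of the curve $F(x)=F(y)$. By the last paragraph this is an equivalence relation. Write $[x]$ for the class of $x$.

Suppose that a path of regular values lifts to $D$ starting from $x$. Distinguished components are proper and are unbranched at regular points, so the path lifts uniquely from every point of $[x]$. The endpoints give a bijection of $[x]$ onto another class. This \emph{transport} preserves the component on which a pair of points lies.

Fix a regular $x_0\in\D_f$, and put $\Xi_f=[x_0]\cap\D_f$ and $\Xi_g=[x_0]\cap\D_g$. The loops of regular values that transport $[x_0]$ to itself induce a group $G$ of permutations of $[x_0]$, which preserves $\Xi_f$ and $\Xi_g$. Let $\pi_f$ and $\pi_g$ be its permutation representations on $\ell^2(\Xi_f)$ and $\ell^2(\Xi_g)$. The set $\Xi_g$ is empty exactly when $Z(f,g)$ has no distinguished component. For finite Blaschke products, $G$ is the usual joint monodromy group.

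\subsection{Main results}

The first theorem describes all operators that intertwine both the multiplications and their adjoints.

\medskip
\noindent\textbf{Main Theorem. (Reducing subspaces)}
\emph{Let $\alpha>-1$ and let $f,g$ be arbitrary symbols. Every $X\in\I^*(f,g)$ has a unique expansion
\[
Xa=\sum_C c_X(C)\,T_Ca\qquad(a\in A^2_\alpha)
\]
over the admissible components of $Z(f,g)$, with constant coefficients, converging locally uniformly on $\D$. The von Neumann algebra $\V(f)$ is generated by the operators $T_C$ of the admissible components of $Z(f,f)$. In particular, $M_f$ is irreducible if and only if $\Delta$ is the only admissible component.}

\medskip
\noindent\textbf{Theorem A. (Unitary classification)}
\emph{Let $f,g$ be arbitrary symbols.
\begin{enumerate}
\item Let $\alpha=0$. Then $E_f$ and $E_g$ are unitarily equivalent if and only if $\pi_f$ and $\pi_g$ are. Moreover $\V(f)\cong\pi_f(G)'$.
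\item Let $\alpha\ne0$. Then $E_f$ and $E_g$ are unitarily equivalent if and only if $g=f\circ\varphi$ for some $\varphi\in\mathrm{Aut}(\D)$. Moreover $\V(f)$ is isomorphic to the group von Neumann algebra of $\Gamma_f=\{\varphi\in\mathrm{Aut}(\D):f\circ\varphi=f\}$.
\end{enumerate}}

\medskip
\noindent\textbf{Theorem B. (Jordan decomposition and Kaplansky's second test problem)}
\emph{Let $\alpha\ge0$ and let $f$ be a symbol in $\mathrm{VMOA}$.
\begin{enumerate}
\item There are a Blaschke product $B$ of finite order $m$ and a symbol $h$ such that
\[
f=h\circ B,\qquad \{M_h\}'=\{M_z\}',\qquad E_f\sim E_h^{(m)} .
\]
If also $E_f\sim E_{h_1}^{(m_1)}$ with $E_{h_1}$ indecomposable, then $m_1=m$ and $h_1=h\circ\varphi$ for some $\varphi\in\mathrm{Aut}(\D)$.
\item For any symbol $g$ and any $n\ge1$, the following are equivalent: $E_f^{(n)}\sim E_g^{(n)}$; $E_f\sim E_g$; $g=h\circ b$ for a Blaschke product $b$ of order $m$.
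\end{enumerate}}

\section{Proofs of the main results}

\subsection{The coefficient function of an intertwiner}

Let $S$ be the backward shift on Taylor coefficients. For $\zeta\in\D$ put
\begin{equation}\label{az}
a_\zeta(t)=\frac{f(t)-f(\zeta)}{t-\zeta}=\sum_{n\ge0}\zeta^n\,(S^{n+1}f)(t).
\end{equation}
The vectors $S^nf$ are bounded in $H^2$, so the series converges in $A^2_\alpha$. For $X\in\I(f,g)$, the \emph{coefficient function}
\[
k_X(z,\zeta)=(Xa_\zeta)(z)
\]
is therefore holomorphic on $\D^2$.

\begin{lemma}\label{coef}
Let $X\in\I(f,g)$.
\begin{enumerate}
\item If $(z,\zeta)\in Z(f,g)$ and $\psi\in H^\infty$, then $X(\psi a_\zeta)(z)=\psi(\zeta)k_X(z,\zeta)$.
\item If $k_X=0$ on $Z(f,g)$, then $X=0$.
\item If $g=f$ and $k_X$ vanishes on every component other than $\Delta$, then $X$ commutes with $M_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functional $\Lambda(a)=Xa(z)$ annihilates $(f-w)A^2_\alpha$, where $w=g(z)$. Part (1) follows, because
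\[
(\psi-\psi(\zeta))\,a_\zeta=(f-w)\,\frac{\psi-\psi(\zeta)}{t-\zeta}.
\]

(2) By Rudin's form of Frostman's theorem \cite{R67}, the inner factor of $f-w$ is a Blaschke product $b$, possibly constant, for all $w$ outside a set of capacity zero. Take $z$ such that $w=g(z)$ is regular and outside this set. This excludes only a null set of $z$. The polynomial multiples of the outer factor of $f-w$ are dense in $H^2$. So $\Lambda$ annihilates $bH^2$ and, by (1), also $\frac{b}{t-\zeta}H^2$ for each zero $\zeta$ of $b$. The zeros are simple. By partial fractions, $\Lambda$ annihilates $b_nH^2$, where $b_n$ is the normalized Blaschke product with the first $n$ zeros omitted. Since $b_n\to1$ in $H^2$, $\Lambda$ annihilates the polynomials. Thus $Xa(z)=0$ for all $a$ and almost all $z$.

(3) The operator $Y=XM_z-M_zX$ lies in $\I(f,f)$. By (1), $k_Y=(\zeta-z)k_X=0$ on $Z(f,f)$. Apply (2).
\end{proof}

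\noindent\textbf{Key Lemma.}
\emph{Let $\alpha\ge0$ and $X\in\I(f,g)$.
\begin{enumerate}
\item If $(z,\zeta)\in Z(f,g)$, $z$ stays in a compact subset of $\D$ and $|\zeta|\to1$, then $k_X(z,\zeta)\to0$.
\item If $k_X\not\equiv0$ on a component $C$, then $\Phi_g(z)\le\Phi_f(\zeta)$ for all $(z,\zeta)\in C$.
\end{enumerate}}

\begin{proof}
(1) Let $\psi_\zeta(t)=(1-|\zeta|^2)/(1-\bar\zeta t)$, so that $\psi_\zeta(\zeta)=1$. The Schwarz lemma gives $|a_\zeta(t)|\le2\|f\|_\infty/|1-\bar\zeta t|$. Hence
\[
|\psi_\zeta(t)a_\zeta(t)|\le2\|f\|_\infty\frac{1-|\zeta|^2}{|1-\bar\zeta t|^2}.
\]
The fraction is the modulus of the normalized Bergman kernel. So the functions $\psi_\zeta a_\zeta$ are bounded in $A^2_0$, hence in $A^2_\alpha$, and they tend weakly to zero as $|\zeta|\to1$. Then $X(\psi_\zeta a_\zeta)\to0$ weakly, and so locally uniformly. By Lemma \ref{coef}(1), its value at $z$ is $k_X(z,\zeta)$.

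(2) Fix $(z,\zeta)\in C$. The normalization of $C$ is covered by the disc. Let $(u,v):\D\to C$ be the resulting map, with $(u(0),v(0))=(z,\zeta)$. It has nontangential limits almost everywhere. No such limit lies in $\D^2$. Otherwise, as normalization is a finite map, the image of a radius would converge in the normalization, which is impossible for a covering map from the disc.

So $|v|=1$ a.e.\ on the set $E\subset\T$ where $|u|<1$. By (1), the nonzero analytic function $k_X(u,v)$ has nontangential limit zero a.e.\ on $E$. By the Lusin--Privalov theorem $E$ is null, that is, $u$ is inner. Since $g\circ u=f\circ v$, and $P[|f|^2]\circ v$ is a harmonic majorant of $|f\circ v|^2$,
\[
P[|g|^2](z)=\|g\circ u\|_{H^2}^2=\|f\circ v\|_{H^2}^2\le P[|f|^2](\zeta).
\]
Subtract $|g(z)|^2=|f(\zeta)|^2$.
\end{proof}

\begin{lemma}\label{quot}
Let $\Sigma\subset Z(f,f)$ be a finite union of distinguished components that defines an equivalence relation on the regular points. Then $\Sigma=Z(B,B)$ for a finite Blaschke product $B$, and $f=h\circ B$ for a symbol $h$.
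\end{lemma}

\begin{proof}
All classes have the same number $m$ of points. Take a regular $z_0$ and $\varphi\in\mathrm{Aut}(\D)$ with $\varphi(z_0)=0$. The function
\[
B(z)=\prod_{(z,\zeta)\in\Sigma}\varphi(\zeta)
\]
extends analytically to $\D$. By properness $|B(z)|\to1$ as $|z|\to1$, so $B$ is a finite Blaschke product. Its zeros are the $m$ points in the class of $z_0$, and they are simple. So $B$ has order $m$. It is constant on classes, so the classes are whole fibres of $B$. By density $\Sigma=Z(B,B)$. Thus $f$ is constant on the fibres of $B$ and descends to a bounded analytic function $h$.
\end{proof}

\subsection{Fibre operators}

For a regular value $w$ put
\[
J_wa=\Big(\sqrt{\omega(\zeta)}\;\frac{a(\zeta)}{f'(\zeta)}\Big)_{\zeta\in f^{-1}(w)} .
\]
We use the same notation for $g$. A change of variables gives
\begin{equation}\label{cov}
\int_\D\phi(f)\,a\bar b\,\omega\,dA=\int\phi(w)\,\langle J_wa,J_wb\rangle\,dA(w)
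\end{equation}
for bounded Borel $\phi$. In particular $J_wa\in\ell^2(f^{-1}(w))$ for almost every $w$.

\begin{lemma}\label{fibre}
Let $X\in\I^*(f,g)$. For almost every $w$, the matrix
\begin{equation}\label{entry}
X(w)_{z,\zeta}=\sqrt{\frac{\omega(z)}{\omega(\zeta)}}\;\frac{k_X(z,\zeta)}{g'(z)}
\qquad(g(z)=f(\zeta)=w)
\end{equation}
defines an operator $\ell^2(f^{-1}(w))\to\ell^2(g^{-1}(w))$ of norm at most $\|X\|$. For each $a$ we have $J_wXa=X(w)J_wa$ a.e. The assignment $X\mapsto X(w)$ respects products and adjoints a.e.
\end{lemma}

\begin{proof}
For $j,l\ge0$ we have $\langle g^jXa,g^lb\rangle=\langle f^ja,f^lX^*b\rangle$. By \eqref{cov}, the two sides of
\begin{equation}\label{mom}
\langle J_wXa,J_wb\rangle=\langle J_wa,J_wX^*b\rangle
\end{equation}
are compactly supported integrable functions with the same moments $w^j\bar w^l$. So \eqref{mom} holds a.e. Apply it to $X$ with $b=Xa$, and to $Y=(\|X\|^2-X^*X)^{1/2}\in\V(f)$ with $b=Ya$. Adding the two identities gives
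\[
\|J_wXa\|^2+\|J_wYa\|^2=\|X\|^2\|J_wa\|^2\quad\text{a.e.}
\]

Let $\mathcal D$ be the countable $\mathbb Q(i)$-span of the monomials and the $S^nf$. For almost every $w$, the map $J_wa\mapsto J_wXa$ is well defined on $J_w\mathcal D$ and has norm at most $\|X\|$. By \eqref{cov}, for almost every $w$ we also have
\[
\sum_n r^n\big(\|J_wS^nf\|+\|J_wXS^nf\|\big)<\infty\qquad\text{for all }r<1.
\]
Fix such a $w$ and let $f(\zeta)=w$. The function $a_\zeta$ equals $f'(\zeta)$ at $\zeta$ and vanishes on the rest of the fibre. By \eqref{az},
\[
\sqrt{\omega(\zeta)}\,\delta_\zeta=J_wa_\zeta=\sum_n\zeta^nJ_wS^{n+1}f
\]
with convergence in $\ell^2$. So $J_w\mathcal D$ is dense, and our map extends to an operator $X(w)$ that sends $\sqrt{\omega(\zeta)}\,\delta_\zeta$ to $J_wXa_\zeta$. This is \eqref{entry}. For general $a$, approximate from $\mathcal D$ and pass to a subsequence along which the fibres converge a.e. The statement on products follows from this, and that on adjoints from \eqref{mom}.
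\end{proof}

For an admissible $C$, the definition of $T_C$ shows that $T_C(w)$ has unimodular entries at the pairs in $C$ and zero entries elsewhere. For $\alpha=0$ the nonzero entries equal $1$.

\begin{lemma}\label{support}
Let $X\in\I^*(f,g)$ and suppose that $k_X\not\equiv0$ on a component $C$. Then $C$ is admissible, and on $C$ the function $k_X$ is a constant multiple of $k_{T_C}$.
\end{lemma}

\begin{proof}
The relation $X^*(w)=X(w)^*$ and continuity give
\begin{equation}\label{adj}
\omega(z)\,\frac{k_X(z,\zeta)}{g'(z)}=\omega(\zeta)\,\overline{\left(\frac{k_{X^*}(\zeta,z)}{f'(\zeta)}\right)}
\end{equation}
on the connected Riemann surface $C\cap\{f'(\zeta)g'(z)\ne0\}$.

Let $\alpha=0$. Then $k_X/g'$ is both holomorphic and antiholomorphic, so $k_X=c\,g'(z)$ on $C$ with $c\ne0$. By Key Lemma (1), $C$ is proper over $\D\setminus\{g'=0\}$. There it is the zero set of a monic polynomial in $\zeta$, of some degree $n$, with bounded analytic coefficients. The coefficients extend across the zeros of $g'$. On a small circle about such a zero, all roots have modulus at most some $\rho<1$. By the maximum principle, the $j$th power sum of the roots is at most $n\rho^j$ in modulus inside the circle, for every $j$. So the roots have modulus at most $\rho$ there too, and $C$ is proper over the whole $z$-disc. The same argument for $X^*$ shows that it is proper over the $\zeta$-disc.

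Let $\alpha\ne0$. Take a local branch $\zeta(z)$ of $C$ on which $k_X\neq0$. By \eqref{adj}, $\log\omega(z)-\log\omega(\zeta(z))$ is harmonic. Taking the Laplacian gives
\[
\frac{|\zeta'(z)|}{1-|\zeta(z)|^2}=\frac1{1-|z|^2}.
\]
A holomorphic local isometry of the hyperbolic disc is the restriction of an automorphism, so $C$ is admissible. Dividing \eqref{adj} by the same identity for $T_C$ shows that $k_X/k_{T_C}$ is both holomorphic and antiholomorphic on $C$. So it is constant.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[\textbf{Proof of the Main Theorem}]
Let $c_X(C)$ be the constant in Lemma \ref{support}, and let it be zero if $k_X\equiv0$ on $C$. Then $X(w)=\sum_Cc_X(C)T_C(w)$ entrywise. The rows and columns of $X(w)$ have norm at most $\|X\|$, so
\begin{equation}\label{l2}
\sum_Cn_i(C)\,|c_X(C)|^2\le\|X\|^2\qquad(i=1,2).
\end{equation}
For a finite set $\mathcal F$ of admissible components put $X_{\mathcal F}=\sum_{C\in\mathcal F}c_X(C)T_C$. By Cauchy--Schwarz, for almost every $z$,
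\begin{equation}\label{tail}
|(X-X_{\mathcal F})a(z)|\le\Big(\sum_{C\notin\mathcal F}n_1(C)|c_X(C)|^2\Big)^{1/2}\,\frac{|g'(z)|\,\|J_{g(z)}a\|}{\sqrt{\omega(z)}} .
\end{equation}
The last factor is locally square integrable, because $g$ has bounded valence on compact sets. So $X_{\mathcal F}a\to Xa$ locally in $L^2$, and hence locally uniformly. Taking $a=a_\zeta$ shows that the coefficients are unique.

Now let $g=f$ and put $\tau(X)=c_X(\Delta)$, with $T_\Delta=I$. Then $\tau(X)=k_X(\zeta,\zeta)/f'(\zeta)$ for any regular $\zeta$, so $\tau$ is weakly continuous. By Lemma \ref{fibre},
\[
\tau(X^*X)=\sum_C n_2(C)|c_X(C)|^2,\qquad \tau(XX^*)=\sum_C n_1(C)|c_X(C)|^2 .
\]
Thus $\tau$ is a faithful normal state. Pass to its GNS representation, with cyclic vector $\Omega$. Then $X_{\mathcal F}\Omega\to X\Omega$ and $X_{\mathcal F}^*\Omega\to X^*\Omega$.

Let $\mathcal N$ be the von Neumann algebra generated by the $T_C$, and let $Y\in\mathcal N'$. The identity $\langle A\Omega,Y\Omega\rangle=\langle Y^*\Omega,A^*\Omega\rangle$ holds for $A\in\mathcal N$, and so by approximation for all $A\in\V(f)$. With $A=A_2^*XA_1$ and $A_1,A_2\in\mathcal N$, it becomes
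\[
\langle Y^*XA_1\Omega,A_2\Omega\rangle=\langle XY^*A_1\Omega,A_2\Omega\rangle .
\]
Since $\mathcal N\Omega$ is dense, $Y^*$ commutes with every $X\in\V(f)$. Hence $\mathcal N=\V(f)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem A}]
(1) If $\Xi_g$ is empty, then $\I^*(f,g)=0$ by the Main Theorem, and neither equivalence holds. Suppose that it is not empty. Then every class meets both discs. The regular points of $\D_f$ are path connected, so every class is a transport of $[x_0]$.

The orbits of $G$ on pairs of points of $[x_0]$ are the intersections with the distinguished components. Indeed, transport preserves components. Conversely, two pairs on one component are joined in it by a path of regular points, and this path projects to a loop that transports one pair to the other. So a bounded matrix $\ell^2(\Xi_f)\to\ell^2(\Xi_g)$ intertwines $\pi_f$ and $\pi_g$ exactly when its entries are constant on distinguished components.

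If $X\in\I^*(f,g)$, then $X(w)$ is block diagonal with respect to the classes. Each block is a copy of the matrix $A_X$ on $[x_0]$ with entries $c_X(C)$. So $A_X$ is a bounded intertwiner of $\pi_f$ and $\pi_g$. By Lemma \ref{fibre}, the map $X\mapsto A_X$ is injective and respects products and adjoints.

Conversely, let $A$ be a bounded intertwiner, with entries $c(C)$. For regular $w$, let $X(w)$ be the direct sum of the transports of $A$ to the classes over $w$. Define
\[
Xa(z)=g'(z)\,\big(X(g(z))\,J_{g(z)}a\big)_z .
\]
By \eqref{cov}, $X$ maps $A^2_0$ into $L^2(\D)$ with norm at most $\|A\|$. The estimates \eqref{l2} and \eqref{tail} apply to it. So $Xa$ is the limit, locally in $L^2$, of the analytic functions $X_{\mathcal F}a$, and it is analytic. Clearly $XM_f=M_gX$. By \eqref{cov}, the operator built in the same way from $A^*$ is $X^*$. Thus $X\in\I^*(f,g)$ and $A_X=A$.

The same reasoning applies to the pairs $(f,f)$, $(g,g)$ and $(g,f)$, with the same group $G$. So unitaries correspond to unitaries, and $\V(f)\cong\pi_f(G)'$.

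(2) A unitary intertwiner is a nonzero element of $\I^*(f,g)$. So there is an admissible component, that is, $g=f\circ\varphi$. The converse is given by $T_C$.

The group $\Gamma_f$ is discrete, since $f$ is locally injective somewhere. The quotient $\D/\Gamma_f$ is not compact, since $f$ descends to it. So $\Gamma_f$ is a free product of cyclic groups. The unitaries attached to the graphs of the maps $\varphi^{-1}$, $\varphi\in\Gamma_f$, form a projective representation. Rescaling the generators turns it into a representation. It generates $\V(f)$, and the faithful normal state $\tau$ vanishes on it away from the identity. So the GNS representation is the regular representation of $\Gamma_f$.
\end{proof}

The uniqueness in Theorem B comes from the centre of the commutant.

\begin{lemma}\label{centre}
Let $g,h$ be symbols with $\{M_h\}'=\{M_z\}'$. If $M_g^{(n)}\sim M_h^{(m)}$, then $g=h\circ b$ for a Blaschke product $b$ of order $m/n$.
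\end{lemma}

\begin{proof}
The operator $M_z^{(m)}$ is central in the commutant of $M_h^{(m)}$. The similarity carries it to a central element of the commutant of $M_g^{(n)}$. Such an element is $A^{(n)}$ with $A$ central in $\{M_g\}'$. Then $A$ commutes with $M_z$, so $A=M_b$.

Now $M_b^{(n)}\sim M_z^{(m)}$. So $b$ maps $\D$ into $\D$, and $M_b-\lambda$ is Fredholm of index $-m/n$ for $\lambda\in\D$. If $|z_j|\to1$ and $b(z_j)\to\lambda\in\D$, the normalized kernels at the $z_j$ are weakly null approximate null vectors of $(M_b-\lambda)^*$, which is impossible. So $b$ is proper, and it is a Blaschke product of order $m/n$. Finally, the similarity carries $M_h^{(m)}$ to $M_{h\circ b}^{(n)}$, by polynomial approximation. Hence $g=h\circ b$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem B}]
Let $\Sigma$ be the union of those components of $Z(f,f)$ on which $\Phi_f(z)\le\Phi_f(\zeta)$ everywhere. It contains $\Delta$. Since $\Phi_f$ is positive and tends to zero at the boundary, $\Sigma$ is proper over the $z$-disc. So it has finitely many components, and for regular $z$ the set $\Sigma(z)=\{\zeta:(z,\zeta)\in\Sigma\}$ has a fixed finite number $m$ of points.

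The inequality survives composition, so $\Sigma$ is transitive on regular points. If $\zeta\in\Sigma(z)$, then $\Sigma(\zeta)\subset\Sigma(z)$. Both sets have $m$ points, so they are equal and $z\in\Sigma(\zeta)$. Thus $\Sigma$ is symmetric, and its components are distinguished. By Lemma \ref{quot}, $\Sigma=Z(B,B)$ and $f=h\circ B$, with $B$ of order $m$.

Let $X\in\{M_h\}'$ and suppose that $k_X\not\equiv0$ on a component $C$ of $Z(h,h)$. By Key Lemma (2), $\Phi_h(z)\le\Phi_h(\zeta)$ on $C$. Since $\Phi_f=\Phi_h\circ B$, the preimage of $C$ under $B\times B$ is a union of components of $\Sigma$. It therefore lies in $Z(B,B)$, and $C=\Delta$. Lemma \ref{coef}(3) gives $\{M_h\}'=\{M_z\}'$, and \eqref{dou} gives $E_f\sim E_h^{(m)}$.

If $E_f\sim E_{h_1}^{(m_1)}$, then Lemma \ref{centre} gives $h_1=h\circ b$ with $b$ of order $m/m_1$. By \eqref{dou}, $E_{h_1}$ is indecomposable only if this order is $1$. This proves (1).

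If $E_g^{(n)}\sim E_f^{(n)}\sim E_h^{(mn)}$, then Lemma \ref{centre} gives $g=h\circ b$ with $b$ of order $m$. This implies $E_g\sim E_f$ by \eqref{dou}. The remaining implication in (2) is trivial.
\end{proof}

\section{Remarks and applications}

We first record what the Main Theorem says in the finite dimensional case. Then we show that each of the features allowed by Theorem A occurs, and that Theorem B needs a hypothesis on the symbol.

\begin{corollary}
Let $\alpha=0$ and let $f$ be any symbol. The dimension of $\V(f)$ is the number of distinguished components of $Z(f,f)$. If it is finite, then $f=h\circ B$ and $\V(f)=\V(B)$ for a finite Blaschke product $B$. In particular, $\V(f)$ is abelian whenever it is finite dimensional.
\end{corollary}

\begin{proof}
The first statement follows from the Main Theorem. In the finite case, apply Lemma \ref{quot} to the union of the distinguished components. The operator $T_C$ depends only on $C$, so $\V(f)=\V(B)$. This algebra is abelian by \cite{DPW}.
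\end{proof}

The rigidity in Theorem A(2) fails for $\alpha=0$, even for finite Blaschke products. The example uses the Gassmann triple familiar from isospectral geometry \cite{Su,BCDS}.

\begin{example}
The matrices $I+E_{12}$, $I+E_{23}$, $I+E_{31}$ generate $GL_3(\mathbb F_2)$. Each acts as a product of two transpositions on the seven points of the Fano plane, and also on its seven lines. Use them as the monodromy about three points of $\D$. The two actions give connected branched coverings of $\D$ with Euler characteristic $7-3\cdot2=1$. So these coverings are Blaschke products $B_1$ and $B_2$ of order $7$.

The incidence matrix of the plane is invertible and intertwines the two permutation representations. By Theorem A(1), $M_{B_1}$ and $M_{B_2}$ are unitarily equivalent on $A^2_0$. The stabilizer of a point fixes no line, so $B_2$ is not of the form $B_1\circ\varphi$. Hence the two operators are not unitarily equivalent on $A^2_\alpha$ for any $\alpha\ne0$.
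\end{example}

Covering maps give finite von Neumann algebras \cite{GH2}. General symbols need not.

\begin{theorem}\label{III}
There is a symbol $f$ for which $\V(f)$, on $A^2_0$, is a factor of type $\mathrm{III}$. Thus $M_f$ is unitarily equivalent to its restriction to every nonzero reducing subspace, and to $M_f\oplus M_f$. In particular, $E_f$ has no Jordan decomposition with a unique multiplicity.
\end{theorem}

\begin{proof}
\emph{Step 1. The symbol.} Let $\eta_j=e^{\pi ij/3}$ and $(d_1,d_2,d_3)=(1,1,2)$, and put
\[
s_j(z)=\eta_j\Big(\frac{\bar\eta_jz+r}{1+r\bar\eta_jz}\Big)^{d_j}\qquad(j=1,2,3).
\]
Choose short arcs $L_j^-\subset\T$ about $-\eta_j$. For $r$ close to $1$, the map $s_j$ sends $\T\setminus L_j^-$ injectively onto a short arc $L_j^+$ about $\eta_j$. We may assume that the six arcs are disjoint and that their complement $L$ has positive measure.

Define $R=s_j$ on $L_j^-$. On $L_j^+$, let $R$ be the inverse of $s_j|_{\T\setminus L_j^-}$. Given a bounded real Borel function $\phi_0$ on $L$, let $\phi(x)$ be the value of $\phi_0$ at the point where the $R$-orbit of $x$ first meets $L$. Put $\phi(x)=0$ if the orbit never meets $L$. For each $x$ and $j$, either $Rx=s_jx$ or $R(s_jx)=x$. Hence $\phi\circ s_j=\phi$.

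Let $H$ be the Herglotz integral of $\phi$. As $s_j$ is inner, $\operatorname{Re}H\circ s_j=\operatorname{Re}H$. So $H\circ s_j-H$ is a constant that depends linearly on $\phi_0$. Choose $\phi_0$, not a.e.\ constant, for which the three constants vanish. Then $f=e^H$ is a symbol with $f\circ s_j=f$ for each $j$.

\emph{Step 2. A trivial relative commutant.} Let $\Gamma=\langle s_1,s_2\rangle\subset\mathrm{Aut}(\D)$, and let $\mathcal U\subset\V(f)$ be the group of unitaries attached to the graphs of its elements. Conjugation by $\mathcal U$ permutes the coefficients $c_X(C)$ through the diagonal action of $\Gamma$ on components. In particular it preserves $\tau$.

Suppose that $X\in\V(f)$ commutes with $\mathcal U$ and that $c_X(C)\neq0$. By \eqref{l2} the orbit of $C$ is finite, so $C$ is invariant under some positive powers of $s_1$ and $s_2$. If $C\ne\Delta$, its Zariski closure in $\mathbb P^1\times\mathbb P^1$ meets the diagonal in a nonempty finite set, invariant under these powers. This is impossible, because $s_1$ and $s_2$ are hyperbolic and have no common fixed point. So $X$ is scalar. In particular $\V(f)$ is a factor.

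\emph{Step 3. The type.} Suppose that $\V(f)$ is semifinite. The density of $\tau$ with respect to the trace commutes with $\mathcal U$, so it is scalar by Step 2. Then $\tau$ is a trace and $\V(f)$ is finite. But the graph of $s_3$ is a distinguished component, so $\V(f)$ contains the isometry
\[
a\longmapsto 2^{-1/2}\,s_3'\cdot(a\circ s_3).
\]
It is not onto, since every function in its range vanishes at the critical point of $s_3$. This is a contradiction. So $\V(f)$ has type III, and all its nonzero projections are equivalent.
\end{proof}

On the Hardy space, every infinite Blaschke product gives a shift of infinite multiplicity. On the Bergman space, Guo and Huang \cite{GH3} constructed one for which $M_B$ is irreducible. In fact a much stronger property is typical: an infinite Blaschke product usually gives a single Jordan block. Let $\mathcal S$ be the closed unit ball of $H^\infty$ with the topology of locally uniform convergence. It is a compact metrizable space.

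\begin{theorem}\label{generic}
Let $\alpha\ge0$. The infinite Blaschke products $B$ with $\{M_B\}'=\{M_z\}'$ form a residual subset of $\mathcal S$. For each of them, $E_B$ is indecomposable, and $E_g\sim E_B$ if and only if $g=B\circ\varphi$ for some $\varphi\in\mathrm{Aut}(\D)$.
\end{theorem}

\begin{proof}
For integers $i,j\ge0$ and $N\ge1$, consider the set of $f\in\mathcal S$ such that $M_f$ commutes with a contraction $X$ satisfying
\[
|\langle(XM_z-M_zX)z^i,z^j\rangle|\ge1/N .
\]
It is closed, since the contractions are weakly compact and $M_f$ and $M_f^*$ depend on $f$ strongly continuously. So $\mathcal G=\{f\in\mathcal S:\{M_f\}'=\{M_z\}'\}$ is a $G_\delta$ set.

Let $p\neq0$ be a polynomial with $\|p\|_\infty<1$, and let $|p|$ attain its maximum at $\xi\in\T$. For small $\varepsilon>0$, the function $f=p+\varepsilon p(\xi)(1+\bar\xi z)$ lies in $\mathcal S$, and $|f|$ attains its maximum only at $\xi$. Write $f=h\circ B$ as in Theorem B. By continuity, $f$ takes the value $f(\xi)$ at all $m$ points of $B^{-1}(B(\xi))$. So $m=1$ and $f\in\mathcal G$. Thus $\mathcal G$ is dense.

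A nonzero $f\in\mathcal S$ is a Blaschke product exactly when $\sup_{r<1}\int\log|f(re^{i\theta})|\,d\theta=0$. Each of these integrals is continuous in $f\ne0$. So the Blaschke products form a $G_\delta$ set, and it is dense by Carath\'eodory's theorem. Those of order at most $n$ form a closed set with empty interior. Baire's theorem gives the first assertion. The second follows from Lemma \ref{centre} and \eqref{dou}.
\end{proof}

So for symbols of infinite valence, $E_f$ can be similar to its own double, and it can also be indecomposable while $f$ is inner. Theorem B answers Kaplansky's second test problem when one of the two symbols is in $\mathrm{VMOA}$. By Lemma \ref{centre}, the answer is also affirmative when one of them is as in Theorem \ref{generic}. We leave the general case open.

\begin{question}
Let $f,g$ be arbitrary symbols. If $E_f\oplus E_f\sim E_g\oplus E_g$ on the Bergman space, is $E_f\sim E_g$?
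\end{question}

\end{document}
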